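# Sharp noising thresholds for Diffusion Path Monte Carlo and the proximal sampler

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oberdörster proved that ideal Diffusion Path Monte Carlo, which is the proximal sampler, reaches accuracy $\varepsilon$ in $O(\log(1/\varepsilon))$ steps when the target has finite variance and the step size is large enough. We remove the moment assumption and lower the required step size. For polynomial, stretched exponential, exponential and Gaussian tail bounds, our step size is optimal including the leading constant: slightly below it, the mixing time can be polynomial in $1/\varepsilon$. We also show that the worst relaxation time over 1-subgaussian targets on $\mathbb R^d$, at step size $1\ll h\ll\sqrt d$, is $\exp((1+o(1))\,d/(16h^2))$.

## 1. Setting and previous results

Let $\mu$ be a probability measure on $\mathbb R^d$ and let $h>0$. From a state $x$, the proximal sampler draws $Y\sim N(x,hI)$. It then draws the next state from the law proportional to $e^{-|x'-Y|^2/(2h)}\mu(dx')$. Its kernel $P$ is $\mu$-reversible and positive semidefinite. It equals the kernel of ideal Diffusion Path Monte Carlo [3] with noising time $t=\log(1+h)$; see [1, Prop. 4].

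Let $B_R$ be the closed centred ball of radius $R$, and let $\operatorname{Gap}(P)$ be the spectral gap. Put
$$r(w)=\inf\{r\ge0:\mu(B_r^c)\le w\},\qquad t_{\rm mix}(\varepsilon,D)=\sup_{x\in D}\inf\{n:\mathrm{TV}(P^n(x,\cdot),\mu)\le\varepsilon\}.$$

**General targets.** The theorem we improve is [1, Thm. 7]. If $\mu$ is centred and
$$h\ \ge\ \int|x|^2d\mu+e^2\max\Big\{r\Big(\frac{\varepsilon^2}{(4e\lceil\log(2/\varepsilon)\rceil)^2}\Big),R\Big\}^2, \tag{1}$$
then $t_{\rm mix}(\varepsilon,B_R)\le\lceil\log(2/\varepsilon)\rceil$. Without a moment assumption, [1, Cor. 6] gives mixing in one step when $h\ge9\varepsilon^{-2}\max\{r(\varepsilon/3),R\}^2$.

Both results come from local Dobrushin contraction with an exit-time error. The sequel [2, Thm. 2] controls this error for starting points in an implicitly defined set of large mass. Applied to $P$, it requires $h$ of order $r(c\varepsilon/\log(1/\varepsilon))^2$. Other guarantees assume a functional inequality for the target [4] or for its mixture components [3, 5].

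**Subgaussian targets.** Call $\mu$ *1-subgaussian* if $\int e^{z\cdot x}\mu(dx)\le e^{|z|^2/2}$ for all $z$. For such targets, the argument of Chen, Chewi and Niles-Weed [6, Thms. 1–2] gives $\operatorname{Gap}(P)^{-1}\le Ce^{Cd/h}$ when $h\ge C$.

Li and Zadik [7] obtain constant entropy contraction for the Gaussian channel when $h\ge C\sqrt d$. Their subject is log-concave measures, but that step rests on a $\chi^2$ comparison with a Gaussian. We therefore credit the sufficiency of $h\gtrsim\sqrt d$ to them.

The critical variance for $\mu*N(0,hI)$ to satisfy a log-Sobolev inequality was found in [8, 9].

## 2. New results

### A mixing theorem for every target

**Theorem A.** For $\theta\in(0,1)$ and $b>0$ there are $C,c>0$, depending only on $\theta$ and $b$, with the following property. Let $0\le a\le b\sqrt h$, $0<\delta\le1/16$ and $U=\sqrt{2\log(1/(2\delta))}$. Suppose that
$$\mu\big(|x|>a+\theta\sqrt h\,u\big)\le\tfrac12e^{-u^2/2}\qquad\text{for }0\le u\le U. \tag{T}$$
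Then for all $x\in\mathbb R^d$ and $n\ge0$, with $s=(|x|+a)/\sqrt h$,
$$\mathrm{TV}(P^n(x,\cdot),\mu)\ \le\ C(1+s)e^{-cn}+\delta\,(2e^{sU}-1). \tag{2}$$

Nothing is assumed about the outermost mass $\delta$, and the constants do not depend on $d$. For every probability measure $\mu$, condition (T) holds with $a=r(1/4)$ and $b=2$ as soon as
$$h\ \ge\ \theta^{-2}\sup_{\delta\le w\le1/4}\frac{r(w)^2}{2\log(1/(2w))}.$$
Compared with (1), the variance term is gone and each squared quantile is divided by a logarithm. The error at level $\delta$ is $\delta^{1-o(1)}$ for bounded $s$, uniformly in $n$, whereas in [1] it is of order $n\sqrt\delta$.

### The resulting threshold is sharp

Let $f(r)=e^{-r^\alpha}$ with $0<\alpha\le2$, or $f(r)=r^{-p}$ with $p>0$. Let $\mathcal M_f$ be the class of targets, in any dimension, with $\mu(B_r^c)\le f(r)$ for all $r>0$. Define
$$h_*(\varepsilon)=\frac{f^{-1}(\varepsilon)^2}{2\log(1/\varepsilon)}.$$

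**Theorem B.** Fix $f$, $R>0$ and $\eta\in(0,1)$. There are $C,c,\varepsilon_0>0$ such that the following hold for all $\varepsilon<\varepsilon_0$.

1. If $h\ge(1+\eta)h_*(\varepsilon)$, then $t_{\rm mix}(\varepsilon,B_R)\le C\log(1/\varepsilon)$ for every $\mu\in\mathcal M_f$.
2. There is a centred, compactly supported $\mu\in\mathcal M_f$ on $\mathbb R$ with $t_{\rm mix}(\varepsilon,\{0\})\ge\varepsilon^{-c}$ for every $h\le(1-\eta)h_*(\varepsilon)$.

This determines the critical noising time $\log(1+h_*)$ up to an additive $o(1)$. Writing $\ell=\log(1/\varepsilon)$, the comparison with [1] is as follows.

| Tail bound | Order of $h$ required in [1] | Sharp threshold $h_*$ |
|---|---|---|
| $e^{-r^\alpha}$, $0<\alpha\le 2$ | $\ell^{2/\alpha}$ | $\frac12\ell^{2/\alpha-1}$ |
| $r^{-p}$, $p>2$ | $(\ell/\varepsilon)^{4/p}$ | $\varepsilon^{-2/p}/(2\ell)$ |
| $r^{-p}$, $0<p\le2$ | $\varepsilon^{-2-2/p}$ | $\varepsilon^{-2/p}/(2\ell)$ |

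At the endpoint $\alpha=2$, the threshold agrees with the log-Sobolev threshold of [8, 9].

### The exact cost of dimension

**Theorem C.** There is a universal constant $C$ such that the following holds. Let $h\ge20$ and
$$\Lambda=\exp\Big(\frac d{16h^2}+C\Big(1+\frac{\sqrt d}h+\frac d{h^3}\Big)\Big).$$
Every 1-subgaussian $\mu$ on $\mathbb R^d$ satisfies, for all $\varepsilon\in(0,1)$ and $R>0$,
$$\operatorname{Gap}(P)^{-1}\le\Lambda,\qquad t_{\rm mix}(\varepsilon,B_R)\le C\log(2+R^2/h)+\Lambda\log(2/\varepsilon).$$
Moreover, $\mu*N(0,hI)$ has Poincaré constant at most $h\Lambda$.

Conversely, for $\mu=\frac12\delta_0+\frac12N(0,I)$, both $\operatorname{Gap}(P)^{-1}$ and $2t_{\rm mix}(1/4,\{0\})$ are at least $\exp\big(d/(16(h+\frac12)^2)\big)$.

This lowers the exponent $O(d/h)$ of [6] to its exact leading term throughout $1\ll h\ll\sqrt d$. For example, for fixed $k>0$, the worst relaxation time at $h=\sqrt{d/(16k\log d)}$ is $d^{k+o(1)}$.

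Theorems A–C concern the ideal chain. The next section applies to any chain, including the Metropolis-adjusted one.

## 3. Dobrushin contraction without exit times

**Proposition D.** Let $Q$ be a Markov kernel on a Polish space with invariant law $\mu$. Let $\rho\in(0,1]$, and suppose that $\mathrm{TV}(Q(x,\cdot),Q(y,\cdot))\le1-\rho$ for all $x,y$ in a measurable set $D$. Then for every initial law $\nu$,
$$\mathrm{TV}(\nu Q^n,\mu)\le(1-\rho)^n\,\mathrm{TV}(\nu,\mu)+\sum_{k=0}^{n-1}\rho(1-\rho)^{n-1-k}\,|\nu Q^k-\mu|(D^c). \tag{3}$$
Here $|\cdot|$ denotes the variation measure. The weights in the sum add up to at most 1.

*Proof.* Let $\xi_k=\nu Q^k-\mu$. Its positive and negative parts both have mass $\Delta_k=\mathrm{TV}(\nu Q^k,\mu)$. If $\Delta_k>0$, then
$$\xi_{k+1}=\frac1{\Delta_k}\iint\big(Q(x,\cdot)-Q(y,\cdot)\big)\,\xi_k^+(dx)\,\xi_k^-(dy).$$
For all $x,y$ we have $\mathrm{TV}(Q(x,\cdot),Q(y,\cdot))\le1-\rho+\rho1_{D^c}(x)+\rho1_{D^c}(y)$. Hence
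$$\Delta_{k+1}\le(1-\rho)\Delta_k+\rho|\xi_k|(D^c).$$
This also holds if $\Delta_k=0$. Iterating gives (3). ∎

This elementary inequality has three direct consequences.

* It strengthens [1, Cor. 2]. If $T$ is the exit time from $D$, the sum in (3) is at most $\mathbb P_\nu(T<n)+\mathbb P_\mu(T<n)$.
* It strengthens [1, Thm. 11] on the Metropolis-adjusted chain, which is deduced from that corollary. Both exit terms there can be replaced by the sum in (3). If $\nu\le M\mu$, this sum is at most $M\mu(D^c)$ for all $n$.
* It strengthens [2, Thm. 2]. Let $\varepsilon,\delta\in(0,1)$ and $n=\lceil\rho^{-1}\log(2/\varepsilon)\rceil$. That theorem assumes $\mu(D^c)\le\varepsilon\delta/(4n+1)$ and produces $D'\subset D$ with $\mu(D')\ge1-\delta$ and $t_{\rm mix}(\varepsilon,D')\le n$. In fact $\mu(D^c)\le\varepsilon\delta/5$ suffices. For $\nu=\delta_x$, the sum in (3) has $\mu$-average at most $2\mu(D^c)$, so it exceeds $\varepsilon/2$ only on a set of mass at most $4\delta/5$. Remove that set from $D$.

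## 4. Proof of Theorem A

We use only that $\mu P=\mu$ and that $P$ is Gaussian noising followed by some Markov kernel. In particular, with $\Phi$ the standard normal distribution function,
$$\mathrm{TV}(P(x,\cdot),P(y,\cdot))\le2\Phi\Big(\frac{|x-y|}{2\sqrt h}\Big)-1\le\frac{|x-y|}{2\sqrt h}. \tag{4}$$
Rescale so that $h=1$. The first lemma combines invariance with the Hölder argument behind Wang's Harnack inequality [10].

**Lemma 1.** Suppose that $\mu(B_a)\ge\frac12$ and $\mu(A)\le\frac12e^{-u^2/2}$, where $u\ge0$. Then for all $x$ and all $k\ge1$,
$$P^k(x,A)\le\exp\big(-\tfrac12(u-|x|-a)_+^2\big).$$

*Proof.* Invariance gives $\int_{B_a}P^k(z,A)\mu(dz)\le\mu(A)$. So some $z\in B_a$ has $P^k(z,A)\le e^{-u^2/2}$.

There is a function $0\le g\le1$ with $P^k(y,A)=\int g\,dN(y,I)$ for all $y$. Put $s=|x|+a$, so that $|x-z|\le s$. For $q>1$, Hölder's inequality under $N(z,I)$ gives
$$P^k(x,A)\le P^k(z,A)^{1-1/q}\,e^{(q-1)s^2/2}.$$
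If $u>s$, take $q=u/s$, or let $q\to\infty$ when $s=0$. If $u\le s$, there is nothing to prove. ∎

Increasing $\theta$ preserves (T), so assume $\theta\ge3/4$. Note that $U\ge2$, and that (T) at $u=0$ gives $\mu(B_a)\ge\frac12$.

If $s\ge3U/4$, the last term of (2) is at least $e^{U^2/4}-\delta>1$, and (2) is trivial. So assume $s<3U/4$. Put
$$D=B_{a+\theta U},\qquad V(y)=\min\{U,\ (|y|-a)_+/\theta\}.$$
Then $x\in D$ and $V(x)\le4s/3$. By (T), $\mu(D^c)\le\delta$ and $\int V\,d\mu\le1$. All constants below depend only on $\theta$ and $b$.

**Step 1: drift and escape.** For $y\in D$ we have $|y|+a\le\theta V(y)+2b$. For $0\le u<U$, (T) gives $\mu(V>u)\le\frac12e^{-u^2/2}$. By Lemma 1, with $K=2b+2$,
$$PV(y)=\int_0^UP(y,\{V>u\})\,du\le|y|+a+2\le\theta V(y)+K. \tag{5}$$
Lemma 1 also gives, for $y\in D$ and $k\ge1$,
$$P^k(y,D^c)\le e^{-((1-\theta)U-2b)_+^2/2}\le e^{2b^2}e^{-(1-\theta)^2U^2/4}=:\beta. \tag{6}$$
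Note that $\delta\le\beta$.

**Step 2: times up to $U^2$.** We use the weighted distance of Hairer and Mattingly [11], localized in the spirit of [12]. Put
$$S_0=\frac{4K}{1-\theta},\qquad\rho_0=2\Phi(-b-S_0/2),\qquad c_0=\frac{\rho_0}{4K}\le1.$$
For a pair $(y,y')$ let $S=V(y)+V(y')$ and $W(y,y')=1_{y\ne y'}(1+c_0S)$. Let $\bar P$ be the maximal coupling kernel of $P$; it keeps equal states equal. For distinct $y,y'\in D$, (5) gives
$$\bar PW(y,y')\le\mathrm{TV}(P(y,\cdot),P(y',\cdot))+c_0(\theta S+2K).$$

If $S\le S_0$, then $|y-y'|\le2b+S_0$. By (4),
$$\bar PW\le1-\rho_0/2+\theta c_0S\le\max\{1-\rho_0/2,\theta\}\,W.$$
If $S>S_0$, then $2K\le(1-\theta)S/2$, so
$$\bar PW\le W-\frac{1-\theta}2c_0S\le\Big(1-\frac{1-\theta}2\cdot\frac{c_0S_0}{1+c_0S_0}\Big)W.$$
Thus $\bar PW\le e^{-\kappa}W$ on $D\times D$ for some constant $0<\kappa\le(1-\theta)^2/8$.

Run the coupling from $X_0=y\in D$ and $X_0'\sim\mu$, and let $T$ be its exit time from $D\times D$. By induction,
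$$\mathbb E[W(X_n,X_n');\,T\ge n]\le(2+V(y))e^{-\kappa n}.$$
By (6) and stationarity, $\mathbb P(T<n)\le2n\beta$.

Let $N=\lfloor U^2\rfloor$. For $n\le N$ we have $2n\beta\le2e^{2b^2}U^2e^{-2\kappa U^2}\le Ce^{-\kappa n}$. The coupling inequality now gives
$$\mathrm{TV}(P^n(y,\cdot),\mu)\le C_1(1+V(y))e^{-\kappa n}\qquad(y\in D,\ n\le N). \tag{7}$$

**Step 3: the discrepancy outside $D$.** We claim that
$$|P^k(x,\cdot)-\mu|(D^c)\le\delta(2e^{sU}-1)\qquad\text{for all }k\ge0. \tag{8}$$
For $k=0$ the left side is $\mu(D^c)\le\delta$. For $k\ge1$, let $A$ be the intersection of $D^c$ with the positive set in a Hahn decomposition of $P^k(x,\cdot)-\mu$. The left side of (8) is at most
$$P^k(x,A)-\mu(A)+\mu(D^c\setminus A)\le\delta+P^k(x,A)-2\mu(A).$$
If $\mu(A)=0$, then $P^k(x,A)=0$ by Lemma 1, and (8) holds. Otherwise write $2\mu(A)=e^{-u^2/2}$ with $u\ge U$. Lemma 1 gives
$$P^k(x,A)-2\mu(A)\le e^{-u^2/2}(e^{su}-1).$$
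For $s=0$ the right side vanishes. For $s>0$ its logarithmic derivative in $u$ is
$$-u+\frac s{1-e^{-su}}\le-u+s+\frac1u\le0,$$
because $s\le3u/4$ and $u\ge2$. So it is at most its value at $u=U$, which is $2\delta(e^{sU}-1)$. This proves (8).

**Step 4: all times.** Choose a constant $U_0$ such that $2C_1(1+U)e^{-\kappa N}\le e^{-\kappa N/2}$ whenever $U\ge U_0$.

If $U<U_0$, then $D$ has diameter at most $2(b+U_0)$. By (4), Proposition D applies to $P$ with a constant $\rho>0$. Together with (8), it gives (2).

If $U\ge U_0$, then (7) gives $\mathrm{TV}(P^N(y,\cdot),P^N(y',\cdot))\le e^{-\kappa N/2}$ for all $y,y'\in D$. Write $n=jN+m$ with $0\le m<N$. Apply Proposition D to $Q=P^N$ and $\nu=P^m(x,\cdot)$. By (7) and (8),
$$\mathrm{TV}(P^n(x,\cdot),\mu)\le e^{-\kappa jN/2}\,C_1(1+V(x))e^{-\kappa m}+\delta(2e^{sU}-1).$$
This is (2) with $c=\kappa/2$. ∎

**Remark (explicit constants).** The exact conclusion $t_{\rm mix}(\varepsilon,B_R)\le\lceil\log(2/\varepsilon)\rceil$ of [1, Thm. 7] holds for every $\mu$ and every $\varepsilon\in(0,1)$ under the weaker condition
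$$h\ge e^2L^2,\qquad L=\max\{r(\varepsilon^2/25),R\}.$$
To see this, take $D=B_L$. By (4), Proposition D applies with $1-\rho=1/e$. Use Lemma 1 after rescaling, with $a=L$, $s\le2/e$ and the inequality $(u-s)_+^2\ge u^2/2-s^2$. For $x\in B_R$ it gives
$$P^k(x,D^c)\le\tfrac{\sqrt2}5e^{2/e^2}\varepsilon<0.38\,\varepsilon.$$
Since $\mu(D^c)\le0.04\,\varepsilon$, the sum in (3) is below $\varepsilon/2$.

## 5. Proof of Theorem B

Write $q=f^{-1}$. All limits are as $\varepsilon\to0$.

**Upper bound.** Let $\theta^2=(1+\eta/2)/(1+\eta)$ and $a=q(1/2)$. The function $u\mapsto q(\frac12e^{-u^2/2})$ equals $(\log2+u^2/2)^{1/\alpha}$ or $(2e^{u^2/2})^{1/p}$. In both cases it is convex, so on $[0,U]$ it is at most $a+uq(\delta)/U$. Hence (T) holds provided that
$$q(\delta)^2/U^2\le(1+\eta/2)\,h_*(\varepsilon). \tag{9}$$

For $f(r)=e^{-r^\alpha}$ take $\delta=\varepsilon^{1+\zeta}$. For $f(r)=r^{-p}$ take $\delta=(1-\zeta)\varepsilon$. The ratio of $q(\delta)^2/U^2$ to $h_*(\varepsilon)$ tends to $(1+\zeta)^{2/\alpha-1}$ or $(1-\zeta)^{-2/p}$, respectively. Fix $\zeta\in(0,1)$ so small that (9) holds for all small $\varepsilon$.

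For small $\varepsilon$ we have $h\ge1/2$. So Theorem A applies with $b=\sqrt2\,a$, and $s\le\sqrt2(R+a)$ for $x\in B_R$.

In the first case, the last term of (2) is at most $\varepsilon^{1+\zeta-o(1)}$. In the second case $sU\le(R+a)U/\sqrt{h_*}\to0$, so that term is $(1-\zeta+o(1))\varepsilon$. In both cases it is eventually at most $(1-\zeta/2)\varepsilon$. The first term of (2) falls below $\zeta\varepsilon/2$ after $O(\log(1/\varepsilon))$ steps.

**Lower bound.** Put $w=(1+\zeta)\varepsilon$ and $r=q(w)$. Here $\zeta>0$ is fixed and so small that $r^2\ge(1-\eta/2)q(\varepsilon)^2$ for all small $\varepsilon$. Let
$$\mu=(1-w)\delta_0+\tfrac w2(\delta_r+\delta_{-r})\in\mathcal M_f.$$
Define $\tau>0$ by $1+2\tau=(1-\eta/2)/(1-\eta)$. For $h\le(1-\eta)h_*(\varepsilon)$ we have
$$r^2/(2h)\ge(1+2\tau)\log(1/w).$$

Let $\varphi_h$ be the density of $N(0,h)$, and let $v=1/(1+\tau)$. If $w\le1/2$, the posterior probability of the atom $r$ given $Y=y$ is at most
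$$\min\Big\{1,\frac{w\varphi_h(y-r)}{\varphi_h(y)}\Big\}\le\Big(\frac{w\varphi_h(y-r)}{\varphi_h(y)}\Big)^v.$$
Integrate against $\varphi_h$ and use symmetry. With $c'=\tau^2/(1+\tau)^2$, this gives
$$P(0,\{0\}^c)\le2w^ve^{-v(1-v)r^2/(2h)}\le2w^{1+c'}.$$
Therefore $\mathrm{TV}(P^n(0,\cdot),\mu)\ge w-2nw^{1+c'}$. This exceeds $\varepsilon$ whenever $n<\zeta\varepsilon/(2w^{1+c'})$. The claim follows with $c=c'/2$. ∎

## 6. Proof of Theorem C

Let $\lambda=1/h\le1/20$, let $\gamma=N(0,I)$, and let $G\sim\gamma$. For a finite measure $\nu$ put
$$Z^\kappa_\nu(z)=\int e^{\sqrt\kappa\,x\cdot z-\kappa|x|^2/2}\,\nu(dx),\qquad Z_\nu=Z_\nu^\lambda,\qquad Z=Z_\mu.$$
If $X\sim\mu$ is independent of $G$, the rescaled observation $z=\sqrt\lambda X+G$ has law $Z\,d\gamma$, and $\mathbb E[g(X)\mid z]=Z_{g\mu}(z)/Z(z)$.

Two applications of subgaussianity give, for $0\le\kappa<1$,
$$\iint e^{\kappa x\cdot x'}d\mu\,d\mu\le\int e^{\kappa^2|x|^2/2}d\mu=\mathbb E\int e^{\kappa x\cdot G}d\mu\le(1-\kappa^2)^{-d/2}. \tag{10}$$

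We treat large sets by an interpolation argument, which produces the constant $1/16$. We treat small sets by hypercontractivity.

### 6.1 Large sets overlap after noising

Write $\mu_A=\mu(\cdot\mid A)$.

**Lemma 2.** If $\mu(A),\mu(B)\ge e^{-L}$, then
$$-\log\int\min\{Z_{\mu_A},Z_{\mu_B}\}\,d\gamma\ \le\ \frac{\lambda^2d}{16}+\lambda L+5\sqrt{\lambda L+\lambda^2d}.$$

*Proof.* We may assume that $A$ and $B$ are bounded. Indeed, $Z_{\mu_{A\cap B_R}}\to Z_{\mu_A}$ in $L^1(\gamma)$ as $R\to\infty$, and the bound is continuous in $L$.

We use Gaussian interpolation of a free energy, a standard device in spin glass theory. For $0\le v\le\lambda$ put $\beta=v+v^2/2$ and
$$\xi_A(v)=\log\int e^{\sqrt\beta\,x\cdot G-v|x|^2/2}\mu_A(dx),\qquad F(v)=\mathbb E\,\xi_A(v).$$
Let $\nu_G$ be the probability measure obtained by normalizing the integrand, and write $\langle\cdot\rangle$ for its averages. Put
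$$S=\mathbb E\langle|x|^2\rangle,\qquad M=\mathbb E|\langle x\rangle|^2,\qquad H=\mathbb E\,\mathrm{KL}(\nu_G\|\mu).$$
Gaussian integration by parts gives $\mathbb E[G\cdot\langle x\rangle]=\sqrt\beta\,(S-M)$. Hence, for $v>0$,
$$F'=\tfrac12\big(vS-(1+v)M\big),\qquad H\le L-F+\tfrac12v(1+v)S-\beta M. \tag{11}$$

We use the entropy inequality $\int g\,d\nu\le\mathrm{KL}(\nu\|\mu)+\log\int e^gd\mu$. Take $\nu=\nu_G$ and $g(x)=\langle x\rangle\cdot x$. Subgaussianity then gives $M/2\le H$. Since $1+2\beta=(1+v)^2$, (11) yields
$$0\le H-M/2\le L-F+(1+v)F'.$$
So $(F-L)/(1+v)$ is nondecreasing. As $F(0)=0$, we obtain
$$F(\lambda)\ge-\lambda L. \tag{12}$$

Now fix $v=\lambda$. By (11) and (12), $H\le2L+\lambda S$. The entropy inequality with $g=|x|^2/4$, together with (10), gives $S/4\le H+d/2$. Since $\lambda\le1/20$, these two bounds imply $H\le\frac52(L+\lambda d)$. The gradient of $\xi_A$ in $G$ is $\sqrt\beta\langle x\rangle$, so the Gaussian Poincaré inequality gives
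$$\operatorname{Var}\xi_A(\lambda)\le\beta M\le2\beta H\le6(\lambda L+\lambda^2d).$$
The same estimates hold for $B$. Subtracting both standard deviations from the smaller mean,
$$\mathbb E\min\{\xi_A(\lambda),\xi_B(\lambda)\}\ge-\lambda L-5\sqrt{\lambda L+\lambda^2d}.$$

Finally, $\xi_A(\lambda)=\log Z_{\mu_A}(G')$, where $G'=\sqrt{1+\lambda/2}\,G$. Let $\gamma'$ be the law of $G'$. Changing measure to $\gamma'$ and applying Jensen's inequality,
$$\log\int\min\{Z_{\mu_A},Z_{\mu_B}\}\,d\gamma\ge\mathbb E\min\{\xi_A(\lambda),\xi_B(\lambda)\}-\mathrm{KL}(\gamma'\|\gamma).$$
The lemma follows because $\mathrm{KL}(\gamma'\|\gamma)=\frac d2\big(\frac\lambda2-\log(1+\frac\lambda2)\big)\le\lambda^2d/16$. ∎

### 6.2 A hypercontractive bound

Let $J=e^{196\lambda^2d}$. By (10), $\iint e^{14\lambda x\cdot x'}d\mu\,d\mu\le J$.

**Lemma 3.** We have $\|Pg\|_{L^4(\mu)}\le J\|g\|_{L^2(\mu)}$. Also, the density $g_1$ of $P(x,\cdot)$ with respect to $\mu$ satisfies $\|g_1\|_{L^2(\mu)}^2\le Je^{3\lambda|x|^2}$.

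*Proof.* Let $T_\rho F(z)=\mathbb EF(\rho z+\sqrt{1-\rho^2}\,G)$. Direct computation gives
$$T_\rho Z_\nu^\kappa=Z_\nu^{\rho^2\kappa},\qquad\|Z_\nu^\kappa\|_{L^2(\gamma)}^2=\iint e^{\kappa x\cdot x'}d\nu\,d\nu.$$
We use two classical inequalities for positive functions under $\gamma$:

* Nelson's hypercontractivity [13]: $\|T_\rho F\|_8\le\|F\|_2$ when $\rho^2=1/7$.
* Borell's reverse hypercontractivity [14]: $\|T_\rho F\|_{-6}\ge\|F\|_{1/2}$ when $\rho^2=1/14$.

It suffices to consider $g\ge0$. Nelson's inequality and Cauchy–Schwarz give
$$\|Z_{g\mu}\|_8^2\le\iint e^{7\lambda x\cdot x'}g(x)g(x')\,d\mu\,d\mu\le J^{1/2}\|g\|_{L^2(\mu)}^2.$$
For $F=Z_\mu^{14\lambda}$, Hölder's inequality gives $1=\|F\|_1\le\|F\|_{1/2}^{1/3}\|F\|_2^{2/3}$. By Borell's inequality,
$$\|1/Z\|_6\le\|F\|_{1/2}^{-1}\le\|F\|_2^2\le J.$$
Jensen's inequality and Cauchy–Schwarz now yield
$$\|Pg\|_{L^4(\mu)}^4\le\int Z_{g\mu}^4Z^{-3}d\gamma\le\|Z_{g\mu}\|_8^4\,\|1/Z\|_6^3\le J^4\|g\|_{L^2(\mu)}^4.$$
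Similarly, by data processing for the $\chi^2$ divergence,
$$\|g_1\|_{L^2(\mu)}^2\le\int Z_{\delta_x}^2Z^{-1}d\gamma\le\|Z_{\delta_x}\|_4^2\,\|1/Z\|_2\le e^{3\lambda|x|^2}J.\qquad∎$$

### 6.3 The spectral gap

From now on, norms are taken under $\mu$. The Dirichlet form of $P$ is
$$\mathcal E(f)=\tfrac12\iint(f(x)-f(y))^2\mu(dx)P(x,dy)=\mathbb E\operatorname{Var}(f(X)\mid z).$$
Put $w_0=(2J)^{-4}$ and $L_0=\log(1/w_0)=4\log2+784\lambda^2d$. Let $\omega\le1$ be the infimum of $\int\min\{Z_{\mu_A},Z_{\mu_B}\}d\gamma$ over sets $A,B$ of mass at least $w_0$. We show that
$$\operatorname{Gap}(P)^{-1}\le4(2+L_0)/\omega. \tag{13}$$
We argue directly, since Cheeger's inequality would lose a factor 2 in the exponent.

Let $f\in L^2(\mu)$ be nonnegative with $\mu(f=0)\ge\frac12$. Let $f^*(w)=\inf\{t\ge0:\mu(f>t)\le w\}$ be its decreasing rearrangement, which vanishes for $w\ge\frac12$.

Take $w\in[w_0,\frac12)$ with $t=f^*(w)>0$. The sets $A=\{f\ge t\}$ and $B=\{f=0\}$ both have mass at least $w$. Since $(t-c)_+^2+c^2\ge t^2/2$ for every real $c$,
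$$\operatorname{Var}(f(X)\mid z)\ge\frac{t^2}2\min\{\mathbb P(X\in A\mid z),\mathbb P(X\in B\mid z)\}\ge\frac{t^2w}2\cdot\frac{\min\{Z_{\mu_A},Z_{\mu_B}\}}Z.$$
Integrating against $Z\,d\gamma$ gives $f^*(w)^2\le2\mathcal E(f)/(\omega w)$. With $t_0=f^*(w_0)$, it follows that
$$\|\min\{f,t_0\}\|_2^2=w_0t_0^2+\int_{w_0}^{1/2}f^*(w)^2dw\le\frac{2(1+L_0)}\omega\,\mathcal E(f).$$

The remainder $g=(f-t_0)_+$ vanishes outside a set of mass at most $w_0$. By Lemma 3,
$$\int g\,Pg\,d\mu\le\|g\|_{4/3}\|Pg\|_4\le w_0^{1/4}J\|g\|_2^2=\tfrac12\|g\|_2^2.$$
So $\|g\|_2^2\le2\mathcal E(g)\le2\mathcal E(f)$. Combining the two parts gives $\|f\|_2^2\le4(2+L_0)\mathcal E(f)/\omega$.

For general $f$ with median $m$, apply this bound to $(f-m)_+$ and $(f-m)_-$. Their Dirichlet forms sum to at most $\mathcal E(f)$, and $\operatorname{Var}_\mu f\le\|f-m\|_2^2$. This proves (13).

Lemma 2 with $L=L_0$ now gives
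$$\log\operatorname{Gap}(P)^{-1}\le\frac{\lambda^2d}{16}+C(1+\lambda\sqrt d+\lambda^3d),$$
which is the claimed gap bound.

### 6.4 Mixing time and Poincaré constant

Let $g_n$ be the density of $P^n(x,\cdot)$. By reversibility, $g_{n+1}=Pg_n$. Interpolation and Lemma 3 give
$$\|g_{n+1}\|_2\le\|g_{n+1}\|_1^{1/3}\|g_{n+1}\|_4^{2/3}\le(J\|g_n\|_2)^{2/3}.$$
By induction,
$$\log\|g_n\|_2\le2\log J+(2/3)^{n-1}\cdot\tfrac32\lambda|x|^2.$$
For $x\in B_R$ we therefore have $\|g_{n_0}\|_2\le eJ^2$ at some time $n_0\le C\log(2+R^2/h)$. After $k$ further steps, the total variation distance is at most $eJ^2e^{-k\operatorname{Gap}(P)}$. This gives the mixing bound, once the factor $1+\log J$ is absorbed by enlarging the constant in $\Lambda$.

For the Poincaré constant, let $Y=X+\sqrt h\,G$. The operator $F\mapsto\mathbb E[F(Y)\mid X]$ has squared norm $1-\operatorname{Gap}(P)$ on centred functions, because its product with its adjoint is $P$. The law of total variance and the Gaussian Poincaré inequality give
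$$\operatorname{Gap}(P)\operatorname{Var}F(Y)\le\mathbb E\operatorname{Var}(F(Y)\mid X)\le h\,\mathbb E|\nabla F(Y)|^2.$$

### 6.5 The matching example

The measure $\mu=\frac12\delta_0+\frac12N(0,I)$ is 1-subgaussian. Let $\varphi_h$ be the density of $N(0,hI)$, and put
$$\omega_0=\int\sqrt{\varphi_h\varphi_{h+1}}=\Big(1-\frac1{(2h+1)^2}\Big)^{d/4}\le\exp\Big(-\frac d{16(h+\frac12)^2}\Big).$$
Then
$$P(0,\{0\}^c)=\int\frac{\varphi_h\varphi_{h+1}}{\varphi_h+\varphi_{h+1}}\le\frac{\omega_0}2.$$
The indicator of $\{0\}$ has variance $1/4$ and Dirichlet form at most $\omega_0/4$. Hence $\operatorname{Gap}(P)\le\omega_0$. Also $\mathrm{TV}(P^n(0,\cdot),\mu)\ge\frac12-\frac12n\omega_0$, so $t_{\rm mix}(1/4,\{0\})\ge1/(2\omega_0)$. This completes the proof of Theorem C. ∎
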